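\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bdd}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\newcommand{\HFh}{\widehat{HF}}

\begin{document}

\title{Surgery on a knot in Surface $\times$ I and the subsurface it fills}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a knot in $F\times I$, not contained in a ball, where $F$ is a compact orientable surface other than the torus. Let $-k$ be the Euler characteristic of the smallest essential subsurface over which $K$ can be placed. We prove that surgery on $K$ at distance $\Delta\geq 1$ from the meridian has sutured Floer homology of dimension at least $\Delta k$. Equality holds exactly when $K$ has a one-bridge diagram with $k$ crossings and the slope is the blackboard slope. The classification for $k=0$ and $k=1$ is due to Scharlemann--Thompson and Ni.

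As an application we obtain bounds for surgery on knots of winding number zero in surface bundles.
\end{abstract}

\maketitle

Let $F$ be a compact connected oriented surface, let $K\subset F\times I$ be a knot with meridian $\mu$, and let $(F\times I)_\alpha$ be the result of surgery along a slope $\alpha\ne\mu$. Three theorems say that a very simple outcome forces a very simple knot:
\begin{itemize}
\item if $F\times\{0\}$ compresses, then $K$ is a level curve and $\alpha$ is its surface slope (Scharlemann--Thompson \cite{ST});
\item the same is true if $F\times\{0\}$ fails to minimize Thurston norm (Ni \cite{Ni1}, \cite[Theorem 1.5]{Ni3});
\item if $((F\times I)_\alpha,\bdd F\times I)$ is again a product, then $K$ has a diagram with at most one crossing (Ni \cite[Theorem 1.1]{Ni3}).
\end{itemize}
These are the situations in which a certain Floer group has dimension $0$ or $1$. We give a statement that covers every dimension.

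Using $\Z/2$ coefficients, put
$$r(K,\alpha)=\begin{cases}\dim SFH((F\times I)_\alpha,\bdd F\times I)&\text{if }\bdd F\neq\emptyset,\\ \dim HF^+((F\times S^1)_\alpha\,|\,F)&\text{if $F$ is closed of genus at least $2$.}\end{cases}$$
Here $HF^+(Y|R)$ is the sum of the groups $HF^+(Y,\s)$ with $\langle c_1(\s),[R]\rangle=2g(R)-2$. A compact connected $\pi_1$-injective subsurface $F'\subset F$ {\bf carries} $K$ if $K$ can be isotoped into $F'\times I$. For $K$ not in a ball, let $k(K)$ be the least value of $|\chi(F')|$ among subsurfaces that carry $K$. A diagram on $F$ is {\bf one-bridge} if it splits into two arcs, one containing all the overcrossings and the other all the undercrossings.

\begin{thm}\label{thm:main}
Suppose that $F$ is not a torus, $K\subset F\times I$ does not lie in a ball, and $\alpha\neq\mu$. Then
$$r(K,\alpha)\ \geq\ \Delta(\alpha,\mu)\,k(K).$$
Equality holds if and only if $K$ has a one-bridge diagram on $F$ with exactly $k(K)$ crossings and $\alpha$ is the blackboard slope of that diagram.
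\end{thm}

If $F\times\{0\}$ compresses then $r=0$, so equality holds with $k=0$, and we recover the conclusion of \cite{ST}. (For the torus $k$ is always $0$, and we have nothing to add to \cite{ST}.) More generally, suppose that surgery on $K$ gives the same sutured manifold as $p/q$ surgery on an essential level curve. Then $r=|p|$, so $K$ lies over a subsurface with $|\chi|\leq |p|/\Delta(\alpha,\mu)$, however large $F$ may be.

The theorem is sharp for every $k$ and every distance. Take any one-bridge diagram with $k$ crossings, drawn on its own regular neighborhood. Its projection is in minimal position and fills that surface, so $k(K)=k$, and Lemma \ref{lemma:ribbon} gives $r(K,p/q)=|p|+k|q|$. Thus equality is attained at $p=0$. The bound $\Delta k+1$, which the theorem gives outside the equality case, is attained at $p=\pm1$.

The closest precursor is \cite[Section 4]{Ni3}. There Ni uses an argument of Ghiggini \cite{Gh} to show that a knot with a product surgery has $k\le 1$. The other is Juh\'asz's theorem that a taut, reduced, horizontally prime sutured manifold with $H_2=0$, other than a product, has a Floer polytope of full dimension \cite{Ju3}. That theorem does not apply to $(F\times I)_\alpha$ itself, since surgery can destroy tautness or create product annuli. Our inequality combines the ideas of these papers with the immersed curves of \cite{HRW}. Most of the work is in the case of equality. For this we use the three theorems above as input, together with the one-relator group $\pi_1(F)/\langle\langle K\rangle\rangle$.

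\begin{defin}
Among the subsurfaces that carry $K$ and have $|\chi|=k(K)$, choose one of least genus. Call it the {\bf support} $F_K$, and isotope $K$ into $F_K\times I$.
\end{defin}

A subsurface of $F_K$ that carries $K$ differs from $F_K$ only by collars. We will also use the following remark several times. If $F$ is a $\pi_1$-injective subsurface of a closed surface $S$ and $K\subset F\times I$, then an isotopy of $K$ in $S\times I$ lifts to the cover with group $\pi_1(F)$. That cover is a copy of $\operatorname{int}(F)\times I$, so we obtain an isotopy of $K$ in $F\times I$.

\section{A review of Floer homology: When $r\leq 1$}

Call a $\mathrm{Spin}^c$ structure $\s$ on a closed $3$-manifold $Y$ {\em basic} if $\HFh(Y,\s)\ne0$. There are finitely many of these. We use the following known facts.

\begin{enumerate}
\item[(F1)] $\s$ is basic if and only if $HF^+(Y,\s)\neq0$, and $\dim\HFh(Y,\s)\le 2\dim HF^+(Y,\s)$. If $b_1(Y)>0$, then $\dim\HFh(Y,\s)$ is even \cite{OS1}.

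\item[(F2)] The Thurston norm of $z\in H_2(Y)$ is the maximum of $\langle c_1(\s),z\rangle$ over basic $\s$ (\cite{OS2}; see \cite[Theorem 2.2]{HN} for untwisted coefficients).

\item[(F3)] Let $R\subset Y$ be a connected non-separating surface of genus at least $2$. Then $\dim HF^+(Y|R)$ is unchanged by cutting and regluing along $R$. Suppose $Y$ cut along $R$ is a connected balanced sutured manifold $M$ with a product $T\times I$ attached along its sutures, where $T$ is connected and contains a curve that is non-separating in both copies of $R$. Then $\dim HF^+(Y|R)=\dim SFH(M)$. Finally, $\dim SFH$ is unchanged by decomposition along a product disk, or along a product annulus whose ends are non-separating in $R_\pm$. These statements are proved for monopoles in \cite[Sections 3, 4, 6]{KM} and are transferred by \cite{KLT}, \cite{Le}.

\item[(F4)] Let $X$ be irreducible, with boundary a single torus. All but finitely many Dehn fillings of $X$ preserve the Thurston norm of every class represented by a closed surface (\cite{Se}; see also \cite{BT}).
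\end{enumerate}

By (F3), {\em $r(K,\alpha)$ does not change when $F$ is replaced by a subsurface carrying $K$}. Indeed, one reaches the subsurface by cutting along non-separating curves and then along arcs.

We need the results of Ni in the following form.

\begin{prop}\label{prop:ni}
Let $Y$ be a closed surface bundle with connected fiber $\Sigma$ of genus at least $2$. Let $K\subset Y-\Sigma$ be a knot that does not lie in a ball, and let $\alpha\ne\mu$.
\begin{enumerate}
\item If $HF^+(Y_\alpha|\Sigma)=0$, then $K$ is isotopic in $\Sigma\times I$ to a level curve, and $\alpha$ is its surface slope.
\item If $\dim HF^+(Y_\alpha|\Sigma)=1$, then $Y_\alpha$ is irreducible and $K$ has a diagram on $\Sigma$ with at most one crossing.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case $\Sigma$ is not norm minimizing in $Y_\alpha$, by (F2). By \cite{Ga1} it is then not norm minimizing in $(\Sigma\times I)_\alpha$, and \cite[Theorem 1.5]{Ni3} applies.

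In the second case $\Sigma$ is norm minimizing, hence incompressible. If $(\Sigma\times I)_\alpha$ were reducible, then by \cite[Theorem 4.1]{ST} the knot would be cabled and $\alpha$ would be the cabling slope. The order of the resulting lens space summand would divide $\dim HF^+(Y_\alpha|\Sigma)$. So $Y_\alpha$ is irreducible. By \cite{Ni2} it fibers with fiber $\Sigma$, and \cite[Theorem 1.1]{Ni3} applies.
\end{proof}

\begin{prop}\label{prop:curves}
Let $X$ have torus boundary, and suppose all its fillings $X(\beta)$ have $b_1>0$. Fix a set of $\mathrm{Spin}^c$ structures on $X$. Let $f^+(\beta)$ be the total dimension of $HF^+(X(\beta))$ in the structures that restrict into this set. If $f^+(\mu)=0$ and $f^+$ is not identically zero, then $f^+(\beta)\geq\Delta(\beta,\mu)$ for all $\beta$.
\end{prop}

\begin{proof}
Define $\hat f$ in the same way, using $\HFh$. By \cite{HRW}, the given structures determine a collection of immersed curves with local systems in the once-punctured torus, and $\hat f(\beta)$ is the dimension of its Floer homology with a line $\ell_\beta$ of slope $\beta$. A component not parallel to $\ell_\beta$ contributes its geometric intersection number with $\ell_\beta$ times the rank of its local system.

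Since $\hat f(\mu)=0$, every component can be homotoped into the pair of pants complementary to $\ell_\mu$. For $\beta\ne\mu$, the line $\ell_\beta$ meets this pair of pants in $\Delta(\beta,\mu)$ copies of the unique arc joining the two sides of $\ell_\mu$. So $\hat f(\beta)=a\,\Delta(\beta,\mu)$ for an integer $a$ independent of $\beta$. By (F1), $a$ is even and non-zero, and $f^+\geq\hat f/2$.
\end{proof}

\section{Foundational lemmas, useful when $k>0$}

We begin with a calculation. A non-empty set $A$ of crossings of a diagram is {\em alternating} if overcrossings and undercrossings alternate along the knot when the crossings outside $A$ are ignored. Every single crossing is alternating.

\begin{lemma}\label{lemma:ribbon}
Suppose $F$ is a regular neighborhood of a diagram of $K$ with $m$ crossings, and measure slopes by the blackboard framing. Then
$$r(K,p/q)=|p|+|q|\sum_{A\text{ alternating}}2^{|A|-1}.$$
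The sum is at least $m$, with equality if and only if the diagram is one-bridge.
\end{lemma}

\begin{proof}
Two blackboard longitudes divide the boundary of a solid torus around $K$ into a top annulus and a bottom annulus. We recover $F\times I$ by gluing, at each crossing $x$, a square spanning the top annulus at the undercrossing to a square spanning the bottom annulus at the overcrossing. The resulting disk $Q_x$ misses $K$ and meets the sutures in its four corners. By the adjunction inequality \cite{Ju3} and the decomposition theorem \cite[Theorem 1.3]{Ju2}, $SFH$ is the direct sum of the groups obtained by decomposing along such a disk with its two orientations.

One orientation of $Q_x$ gives each of the two squares the sign of the annulus it lies in. The other gives each the opposite sign. Decompose along all the $Q_x$, and let $A$ be the set of crossings where the second choice is made. What remains is the surgery solid torus, with the following sutures.
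\begin{itemize}
\item If $A=\emptyset$, they are two blackboard longitudes.
\item If $A$ is alternating, they are $2|A|$ copies of $\mu$.
\item Otherwise two consecutive squares coming from $A$ lie in the same annulus. The disk between them is bounded by a suture, so the manifold is not taut and $SFH=0$ \cite{Ju1}.
\end{itemize}
A solid torus with $2j$ parallel sutures, each winding $w$ times around it, has $\dim SFH=2^{j-1}w$ \cite{Ju3}. This gives the formula.

A one-bridge diagram has no alternating set with more than one element. Conversely, suppose there is no such set. Let $J_x$ be the arc of the oriented knot that runs from the overcrossing at $x$ to the undercrossing at $x$. Two disjoint arcs would form an alternating pair, and a minimal family of arcs covering $K$ would form an alternating set. So the $J_x$ meet pairwise and all miss some point of $K$. Being intervals in a line, they also have a point in common. These two points separate the overcrossings from the undercrossings.
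\end{proof}

For the rest of this section and the next, assume that $k=k(K)\geq1$ and $F=F_K$. Let $S$ be $F$ if $F$ is closed, and the double of $F$ otherwise. Put
$$e=|\chi(S)|,\qquad Y=S\times S^1,\qquad X=Y-\eta(K).$$
Let $V=\{\phi\in H^1(S;\R):\phi(K)=0\}$. Since $S$ retracts to $F$, the dual space $V^*=H_1(S;\R)/[K]$ contains
$$H=H_1(F;\R)/[K].$$
If $\bdd F\neq\emptyset$, then $\dim H\ge k$, with equality exactly when $[K]\neq0$. If $F$ is closed, then $\dim H\geq k+1$.

Let $\sigma\in H^1(Y)$ be the class of the projection to $S^1$. Each class $\psi\in\R\sigma\oplus V$ vanishes on $\bdd X$, so it extends uniquely over every filling $Y_\beta$. If $\psi$ is integral, it is dual to a closed surface in $X$. We identify classes with their duals, and write $\|\psi\|_X$ and $\|\psi\|_\beta$ for the Thurston norms in $X$ and $Y_\beta$. Then
$$\|\psi\|_\beta\le\|\psi\|_X,\qquad \|\sigma\|_X=e,\qquad \|n\sigma+\phi\|_\mu=|n|e.$$
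The dual norm ball is a rational polytope \cite{Th}. Its face in the direction of $\sigma$ gives a rational polytope $\Pi\subset V^*$ such that, for each $\phi\in V$ and all large $n$,
\begin{equation}\label{eq:Pi}
\|n\sigma+\phi\|_X=ne+2\max_{h\in\Pi}\phi(h).
\end{equation}
Comparison with $\|\cdot\|_\mu$ shows that $0\in\Pi$.

A $\mathrm{Spin}^c$ structure $\s$ on $Y_\beta$ with $\langle c_1(\s),\sigma\rangle=e$ determines a point $h\in V^*$ by $\phi(h)=\frac12\langle c_1(\s),\phi\rangle$. This point depends only on $\s|_X$. Sorting the structures accordingly, write
$$r(K,\beta)=\sum_h r(\beta,h).$$
By (F2), $r(\mu,h)=0$ for $h\neq0$. Also by (F2), if $r(K,\beta)\neq0$ then for large $n$
\begin{equation}\label{eq:norm}
\|n\sigma+\phi\|_\beta=ne+2\max\{\phi(h):r(\beta,h)\neq0\}.
\end{equation}
If $R\subset Y_\beta$ is a connected surface dual to $n\sigma+\phi$ with $|\chi(R)|=ne+2j$, then
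\begin{equation}\label{eq:face}
\dim HF^+(Y_\beta|R)\ \geq\sum_{\phi(h)=j}r(\beta,h).
\end{equation}
For fixed $\beta,\phi,j$ this is an equality when $n$ is large, since there are finitely many basic structures and all have $\langle c_1(\s),\sigma\rangle\le e$.

Let $\phi\in V$ be a primitive integral class, represented by $\theta:S\to\R/\Z$. The surface
$$\Sigma(n,\phi)=\{(p,s)\in S\times \R/\Z: ns+\theta(p)=0\}$$
is a fiber of $Y$ dual to $n\sigma+\phi$. It is an $n$-fold cyclic cover of $S$, and its monodromy generates the deck group. A norm minimizing surface in a fibered class consists, up to isotopy, of fibers together with null-homologous spheres and tori. So (\ref{eq:Pi}) gives:
\begin{equation}\label{eq:fiber}
\text{if $\max_\Pi\phi=0$ and $n$ is large, then $\Sigma(n,\phi)$ can be isotoped off $K$.}
\end{equation}

The next lemma is a version of \cite[Lemma 3.6]{Ni1}, whose double curve sum argument goes back to Gabai.

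\begin{lemma}\label{lemma:span}
The linear span of $\Pi$ contains $H$.
\end{lemma}

\begin{proof}
It suffices to show that a primitive integral $\phi\in V$ that vanishes on $\Pi$ also vanishes on $F$. By (\ref{eq:fiber}) there are fibers $\Sigma_\pm$ of $Y$, disjoint from $K$ and dual to $n\sigma\pm\phi$. Since $X$ is irreducible, we can isotope them in $X$ so that they meet in curves essential in both.

Their double curve sum has no sphere components, is dual to $2n\sigma$, and has Euler characteristic $-2ne$. So it consists of $2n$ surfaces isotopic to $S\times\{pt\}$, and possibly some tori. Let $P\cong S\times I$ be the region between two consecutive copies of $S$ that contains $K$.

We can recover $\Sigma_+$ from its pieces in the sum by joining them with a small annulus at each double curve. The part of $\Sigma_+$ in the interior of $P$ is then made of these small annuli and of annuli lying in the torus components. So it is a union of disjoint incompressible annuli. It misses $K$, and it is dual to $(n\sigma+\phi)|_P=\phi|_P$. Discard the annuli that have both ends on the same boundary component of $P$, since they are null-homologous. The others can be made vertical.

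Lifting $P$ to $S\times\R$, we conclude that $K$ is carried by a subsurface of $S$ on which $\phi$ vanishes. Now lift the isotopy to the cover with group $\pi_1(F)$. This shows that $K$ is carried by a subsurface of $F$ on which $\phi$ vanishes. Since $F=F_K$, that subsurface is $F$ up to collars.
\end{proof}

\begin{lemma}\label{lemma:vertex}
If $v\ne0$ is a vertex of $\Pi$, then $r(\beta,v)\geq\Delta(\beta,\mu)$ for every slope $\beta$.
\end{lemma}

\begin{proof}
By (F4) there is a slope $\gamma$ with $\|\cdot\|_\gamma=\|\cdot\|_X$ on $\R\sigma\oplus V$. Then $r(K,\gamma)\ne0$ by (F2), and comparing (\ref{eq:Pi}) with (\ref{eq:norm}) gives $r(\gamma,v)\neq0$. Since $r(\mu,v)=0$, Proposition \ref{prop:curves} applies.
\end{proof}

By Lemma \ref{lemma:span}, $\Pi$ has at least $\dim H$ non-zero vertices. So the two lemmas give
\begin{equation}\label{eq:ineq}
r(K,\alpha)\ \geq\ \Delta(\alpha,\mu)\dim H\ \geq\ \Delta(\alpha,\mu)\,k.
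\end{equation}

\section{Further lemmas, useful when equality holds}\label{sec:equal}

Suppose now that $r(K,\alpha)=\Delta(\alpha,\mu)k$ for some $\alpha\neq\mu$. The proof of (\ref{eq:ineq}) shows that:
\begin{itemize}
\item $F$ has boundary, and $[K]\neq0$ in $H_1(F;\R)$;
\item $\Pi$ is a simplex with vertices $0,h_1,\dots,h_k$, where the $h_i$ are a basis of $H$;
\item $r(\alpha,h_i)=\Delta(\alpha,\mu)$, and $r(\alpha,h)=0$ for every other $h$.
\end{itemize}
We extend classes in $H^1(F)$ over $S$ by the retraction. Let $\omega$ be the primitive integral class on $F$ with $\omega(K)=0$ and $\omega(h_1)=\dots=\omega(h_k)<0$.

Give $F$ a hyperbolic metric with geodesic boundary, and double it. Let $c\subset F$ be the closed geodesic homotopic to $K$, perturbed slightly to remove triple points. Any two lifts of $c$ to the universal cover meet at most once.

Put $G=\pi_1(F)/\langle\langle K\rangle\rangle$, and write $[a]\in H$ for the class of $a\in G$. In the cover $F_G$ with deck group $G$, the curve $c$ lifts to closed curves $c_a=a\,c_1$, $a\in G$. Given a diagram with projection $c$ and a crossing $x$, define $g_x\in G$ by the condition that $c_1$ passes over $c_{g_x}$ at a lift of $x$. We call $[g_x]$ the {\em class} of $x$. It is represented by the loop that follows $c$ from the undercrossing to the overcrossing.

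\begin{lemma}\label{lemma:layer}
$K$ has a diagram with projection $c$ whose blackboard slope is $\alpha$. The class of each crossing is a non-zero combination of $h_1,\dots,h_k$ with non-negative coefficients. Moreover $K$ is not a proper power in $\pi_1(F)$.
\end{lemma}

\begin{proof}
Let $\phi\in V$ be any primitive integral class that is negative on all the $h_i$, and let $n$ be large. By (\ref{eq:fiber}), $K$ misses a fiber $\Sigma$ isotopic to $\Sigma(n,\phi)$. By the equality in (\ref{eq:face}), $HF^+(Y_\alpha|\Sigma)=0$. So by Proposition \ref{prop:ni} we can isotope $K$ in $Y$ onto $\Sigma(n,\phi)$, and $\alpha$ becomes the surface slope.

Lift this isotopy to $S\times\R$. The preimage of $\Sigma(n,\phi)$ is a copy of the infinite cyclic cover of $S$ determined by $\phi$, and it is transverse to the vertical lines. On it, isotope $K$ to a simple geodesic. Now $K$ projects to $c$, and $\alpha$ is the blackboard slope. Passing to the cover with group $\pi_1(F)$ turns all this into an isotopy in $F\times I$.

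Since $c$ lifts to a simple curve in an infinite cyclic cover, it is not a proper power. Since $ns+\theta$ is constant along $K$, we have $\phi(g_x)<0$ at every crossing.

Fix the diagram obtained from $\phi=\omega$. The other choices of $\phi$ show that no rational class that is negative on all the $h_i$ vanishes on $[g_x]$. These classes form a convex set containing $\omega$, so they are all negative on $[g_x]$. This proves the assertion about coefficients.
\end{proof}

In particular $\Delta(\alpha,\mu)=1$, and each $c_a$ is a simple closed curve. It remains to count the crossings of this diagram.

\begin{lemma}\label{lemma:edge}
Exactly one crossing has class a multiple of $h_1$. Also, $Y_\alpha$ is irreducible.
\end{lemma}

\begin{proof}
If $k\geq2$, choose a primitive integral $\phi\in V$ that vanishes on $h_1$ and is negative on the other $h_i$. Take $n$ large, and let $\Sigma$ be the fiber given by (\ref{eq:fiber}). If $k=1$, take $\phi=0$, $n=1$ and $\Sigma=S$. In either case $\dim HF^+(Y_\alpha|\Sigma)=r(\alpha,h_1)=1$. So $Y_\alpha$ is irreducible, and $K$ has a diagram on $\Sigma$ with at most one crossing.

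If $K$ were level in $\Sigma\times I$, with surface slope $\beta$, then $\Sigma$ would compress in $Y_\beta$ and $HF^+(Y_\beta|\Sigma)$ would vanish. This contradicts (\ref{eq:face}), since $r(\beta,h_1)\geq1$. So the diagram is a figure eight with both lobes essential. The third boundary curve of its neighborhood is also essential, since $K$ is not a square. Hence the geodesic on $\Sigma$ homotopic to $K$ has exactly one double point.

That geodesic is a lift of $c$. Its double points correspond to the crossings with $\phi(g_x)\equiv0\pmod n$. By the choice of $n$, these are the crossings with $\phi(g_x)=0$. By Lemma \ref{lemma:layer}, they are the ones whose class is a multiple of $h_1$.
\end{proof}

Call this crossing $x_1$, and put $g_1=g_{x_1}$ and $y_1=[g_1]$. Define two linear functions on $H$. The {\em level} $\lambda$ is the multiple of $\omega$ with $\lambda(y_1)=1$. The function $\xi$ is the sum of the coefficients of $h_2,\dots,h_k$. The class of every crossing has $\lambda>0$ and $\xi\geq0$, and only $x_1$ has $\xi=0$.

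The group $G$ is a one-relator group whose relator is not a proper power. We need three facts about such groups.
\begin{enumerate}
\item[(G1)] $G$ is locally indicable (\cite{Br}, \cite{Ho}), and so has a right-invariant order \cite{BH}. Hence $\Z[G]$ has no zero divisors, and if a product in $\Z[G]$ lies in $\pm G$ then so do both factors.
\item[(G2)] $\Z[G]$ embeds in a division ring $D$ \cite{LL}.
\item[(G3)] No proper non-empty subword of a cyclically reduced form of the relator is trivial in $G$ \cite{We}.
\end{enumerate}
Let $\epsilon_x=\pm1$ be the sign of the crossing $x$, and put
$$L=\sum_x\epsilon_x\,g_x\in\Z[G].$$
By Lemma \ref{lemma:edge}, $g_1$ occurs in $L$ with coefficient $\pm1$. The next lemma is in the spirit of Harvey's bounds on the Thurston norm \cite{Ha}.

\begin{lemma}\label{lemma:homog}
Every element in the support of $L$ has level $1$.
\end{lemma}

\begin{proof}
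Let $\delta$ be the difference between the largest and smallest values of $\omega$ on the support of $L$. We must show that $\delta=0$.

The retraction $S\to F$ induces a homomorphism $\pi_1((S\times I)_\alpha)\to G$. Let $M$ be the infinite cyclic cover of $(S\times I)_\alpha$ determined by $\omega$, and let $B$ be its bottom boundary. Take homology with coefficients in $D$, twisted by this homomorphism. Fix $t\in G$ with $\omega(t)=1$.

\medskip
\noindent{\bf Claim:} $H_2(M,B;D)=0$ and $\dim H_1(M,B;D)=\delta$.
\medskip

The coefficients are untwisted near each lift of $K$. By excision, the homology of the exterior of these lifts relative to $B$ has a basis consisting of their meridians, in degree $1$, and their boundary tori, in degree $2$. Filling kills the tori and attaches a $2$-cell along each blackboard longitude. In the $G$-cover, push the longitude of $c_a$ down to the bottom. This expresses it as $\sum_x\epsilon_x\mu_{ag_x}$, where $\mu_b$ is the meridian of $c_b$. So $H_2(M,B;D)$ and $H_1(M,B;D)$ are the kernel and cokernel of right multiplication by $L$ on $\bigoplus_{j\in\Z}Dt^j$. The matrix of this map is supported on $\delta+1$ consecutive diagonals, and every entry of the two outer diagonals is invertible. The claim follows.

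\medskip

Choose norm minimizing surfaces $R_\pm\subset Y_\alpha$ dual to $n\sigma\pm\omega$, with $n$ large. Since $\omega$ takes the same value on all the $h_i$, (\ref{eq:norm}) gives
$$\chi(R_+)+\chi(R_-)=2n\chi(S).$$
The manifold $Y_\alpha$ is irreducible, and $S\times\{0\}$ is incompressible in it because $r(K,\alpha)\ne0$. So we may assume that the $R_\pm$ are incompressible, have no sphere components, and meet $S\times\{0\}$ in curves essential in both surfaces.

Write $R_\pm$ as the zero set of a map to $\R/\Z$, and lift these maps to $\theta_\pm:M\to\R$. The deck translation changes $\theta_\pm$ by $\pm1$. On the boundary of $M$ we have $\theta_\pm(p,1)=\theta_\pm(p,0)+n$. For a large integer $N$ put
$$W=\{\theta_+\leq N\}\cap\{\theta_-\leq N\}.$$
These compact manifolds exhaust $M$. The boundary of $W$ consists of a bottom $W_0$, a top $W_1$, and disjoint copies of $R_+$ and $R_-$ cut along $S\times\{0\}$. The top has $2n$ fewer fundamental domains than the bottom, so $\chi(W_1)=\chi(W_0)-2n\chi(S)$. Since $\chi(W)=\frac12\chi(\bdd W)$,
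$$\chi(W,W_0)=\tfrac12\big(\chi(R_+)+\chi(R_-)+\chi(W_1)-\chi(W_0)\big)=0.$$

Discard the components of $W$ that miss $B$. Then add to $W$ the compact complementary components that miss the top of $M$. Each component $Z$ that is discarded or added changes $\chi(W,W_0)$ by $-\chi(Z)$. This is non-negative, because $\bdd Z$ is assembled from surfaces that are neither disks nor spheres. So now $\chi(W,W_0)\geq0$, and the modified manifolds still exhaust $M$.

The first modification gives $H_0(W,W_0;D)=0$. The second gives $H_3(M,W\cup B;D)=0$, so $H_2(W,W_0;D)$ injects into $H_2(M,B;D)=0$. Also $H_3(W,W_0;D)=0$. Hence
$$\dim H_1(W,W_0;D)=-\chi(W,W_0)\leq0.$$
Letting $N\to\infty$ gives $H_1(M,B;D)=0$, so $\delta=0$.
\end{proof}

This says nothing about crossings whose contributions to $L$ cancel. The next two lemmas show that there are none. Orders on $G$ are used in a similar way in \cite{DH} and \cite{LW}.

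\begin{lemma}\label{lemma:segment}
Suppose $g_x=g_{x'}=g$ for distinct crossings $x,x'$. Then there are arcs $u\subset c_1$ and $v\subset c_g$ with the same endpoints, and a non-zero element $\nu=\sum n_aa\in\Z[G]$, such that
\begin{enumerate}
\item the cycle $u-v$ is homologous in $F_G$ to $\sum n_ac_a$, and
\item whenever $n_a\neq0$, the class $[a]$ lies in the open segment from $0$ to $[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The crossings $x,x'$ lift to two points of $c_1\cap c_g$. Choose arcs $u,v$ joining these points. Since $\pi_1(F_G)$ is the normal closure of $K$, some $\nu$ satisfies (1). Replacing $u$ by the other arc of $c_1$ changes only $n_1$, and replacing $v$ changes only $n_g$. So the finite set $E=\{1,g\}\cup\operatorname{supp}\nu$ is unaffected by these replacements.

Cut $F$ into a disk along disjoint arcs that meet $c$ minimally and avoid its crossings. Call their lifts to $F_G$ {\em walls}. The graph dual to the walls is a Cayley graph of $G$. By (G3), each $c_a$ follows an embedded circuit in this graph, so it crosses each wall at most once.

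\medskip
\noindent{\bf Claim:} In any right-invariant order on $G$, the least element $a$ of $E$ is $1$ or $g$. Moreover, some wall is crossed by $c_a$ and by no other $c_b$ with $b\in E$.
\medskip

Let $\tau$ be a wall crossed by $c_1$, and let $P$ be the set of $p\in G$ such that $c_1$ crosses $p\tau$. Then $c_b$ crosses $p\tau$ exactly when $p\in bP$. Let $p_0$ be the least element of $EP$. By right invariance, $p_0\in bP$ with $b\in E$ forces $b=a$. So $p_0\tau$ is the required wall. If $a\notin\{1,g\}$, then $u-v$ misses this wall, so $n_a=0$ by (1). This contradicts $a\in E$, and proves the claim.

\medskip

Suppose $a\in E-\{1,g\}$ and $[a]$ is not in the open segment. Since $[g]\neq0$, there is a linear function $\zeta$ on $H$ with $\zeta[a]\leq0$ and $\zeta[a]\leq\zeta[g]$, at most one of these being an equality. Order $G$ first by $\zeta$, and then by a right-invariant order on the kernel of $\zeta$. After reversing the order on the kernel if necessary, we have $a<1$ and $a<g$. This contradicts the claim.

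Now apply the claim to any one order and to its reverse. Among the curves indexed by $E$, we get one wall crossed only by $c_1$ and another crossed only by $c_g$. Choose $u$ to miss the first and $v$ to miss the second. Then $n_1=n_g=0$, which completes the proof of (2).

Finally, suppose $\nu=0$. Then $u$ and $v$ have the same intersection number with every wall. They start at the same point and follow embedded circuits of the Cayley graph, so they cross the same walls in the same order. Hence they are homotopic rel endpoints. But then two lifts of $c$ to the universal cover meet twice, which is impossible.
\end{proof}

\begin{lemma}\label{lemma:distinct}
The elements $g_x$ are distinct. Consequently every crossing has level $1$.
\end{lemma}

\begin{proof}
Suppose not. Say that one class in $H$ {\em precedes} another if its pair $(\xi,\lambda)$ is lexicographically smaller. Choose an element $g$ shared by two crossings, with $(\xi[g],\lambda[g])$ as small as possible. By Lemma \ref{lemma:edge}, $\xi[g]>0$. If the class of a crossing $x$ precedes $[g]$, then $g_x$ is not shared, so it lies in the support of $L$ and has level $1$. In particular:
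\begin{itemize}
\item[$(*)$] if $w\in H$ precedes $[g]$, $\xi(w)>0$ and $\lambda(w)>1$, then neither $w$ nor $-w$ is the class of a crossing.
\end{itemize}

For $A\in\Z[G]$, let $A_y$ be the sum of the terms of $A$ of class $y$, and let $\overline A$ be the image of $A$ under $a\mapsto a^{-1}$. With a suitable orientation of $F$, the intersection numbers in $F_G$ satisfy $\sum_a(c_1\cdot c_a)a=L-\overline L$. So for $u,v,\nu$ as in Lemma \ref{lemma:segment},
\begin{equation}\label{eq:pair}
\sum_a\big((u-v)\cdot c_a\big)\,a=\nu\,(L-\overline L).
\end{equation}
Note that for $a\notin\{1,g\}$, the curve $c_a$ can meet $u$ only if $a=g_x^{\pm1}$ for some crossing $x$. It can meet $v$ only if one of $\pm([g]-[a])$ is the class of a crossing.

Let $z$ be the class nearest to $0$ with $\nu_z\ne0$. By Lemma \ref{lemma:homog}, the terms of lowest level in (\ref{eq:pair}) add up to $-\nu_z\overline L$. So for each $y$ of level $1$, the terms of class $z-y$ add up to $-\nu_z\overline{L_y}$. We use this twice.

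First take $y_1$, and put $y=z-y_1$. The terms of (\ref{eq:pair}) of class $y$ add up to $\pm\nu_zg_1^{-1}\neq0$. We have $0<\xi(y)<\xi[g]$, so $y\neq0,[g]$. The class $[g]-y=([g]-z)+y_1$ satisfies the hypotheses of $(*)$, so no curve $c_a$ with $[a]=y$ meets $v$. All these terms therefore come from $u$, and so from crossings of class $y$. Since $y$ precedes $[g]$, we get $\lambda(y)=1$ and
\begin{equation}\label{eq:one}
\operatorname{supp}(\nu_zg_1^{-1})\subset\operatorname{supp}L_y.
\end{equation}
In particular $L_y\neq0$ and $\lambda[g]>\lambda(z)=2$.

Next consider the class $z-y=y_1$. By (G1), the sum $-\nu_z\overline{L_y}$ of the terms of this class is non-zero. The class $[g]-y_1$ satisfies the hypotheses of $(*)$, so these terms also come from $u$. But $x_1$ is the only crossing of class $y_1$. Hence
\begin{equation}\label{eq:two}
\nu_z\overline{L_y}=\pm g_1.
\end{equation}

By (G1) and (\ref{eq:two}), $\nu_z=\pm a$ and $L_y=\pm b$ for some $a,b\in G$, and $a=g_1b$. By (\ref{eq:one}), $a=bg_1$. So $g_1$ and $b$ commute, and they define a map from a torus to the presentation complex $F\cup_cD^2$ of $G$. Their classes $y_1$ and $y$ are linearly independent, since $\xi(y_1)=0<\xi(y)$. So two classes in $H^1(F\cup_cD^2;\R)$ have a cup product that is non-zero on this torus. But $H^2(F\cup_cD^2;\R)=0$, because $[K]\neq0$. This contradiction proves the lemma.
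\end{proof}

\section{The main theorem}

\noindent{\bf Theorem \ref{thm:main}} {\em Suppose that $F$ is not a torus, $K\subset F\times I$ does not lie in a ball, and $\alpha\neq\mu$. Then $r(K,\alpha)\geq\Delta(\alpha,\mu)\,k(K)$. Equality holds if and only if $K$ has a one-bridge diagram on $F$ with exactly $k(K)$ crossings and $\alpha$ is the blackboard slope of that diagram.}

\begin{proof}
Put $k=k(K)$. The inequality is trivial if $k=0$. Otherwise it is (\ref{eq:ineq}), applied to $F_K$.

Suppose $K$ has a one-bridge diagram with $k$ crossings and blackboard slope $\alpha$. A regular neighborhood of the diagram has Euler characteristic $-k$. It is $\pi_1$-injective, for otherwise $K$ would lie in a ball, or adding complementary disks would give a carrying subsurface with $|\chi|<k$. So $r(K,\alpha)=k$ by Lemma \ref{lemma:ribbon}.

Conversely, suppose equality holds.

\medskip
\noindent{\bf Case 1:} $k=0$.
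\medskip

Here $r(K,\alpha)=0$. Embed $F$ $\pi_1$-injectively in a closed surface of genus at least $2$, apply Proposition \ref{prop:ni}(1), and lift the isotopy to the cover with group $\pi_1(F)$. We get a diagram on $F$ with no crossings and blackboard slope $\alpha$.

\medskip
\noindent{\bf Case 2:} $k\geq1$.
\medskip

We may take $F=F_K$ and use Section \ref{sec:equal}. Let $m$ be the number of crossings of the diagram in Lemma \ref{lemma:layer}. A regular neighborhood of $c$, together with its complementary disks, carries $K$. So it is $F$, up to collars. This has two consequences. First, $m\geq k$, with equality only if $F$ is a regular neighborhood of $c$. Second, $H_1(F;\Z)$ is generated by $K$ and the loops at the crossings. By Lemma \ref{lemma:distinct}, the primitive class $\omega$ takes the same value on all these loops, so that value is $-1$.

For large $n$, place $K$ on the fiber $\Sigma=\Sigma(n,\omega)$ as a lift $\tilde c$ of $c$, with surface slope $\alpha$, as in the proof of Lemma \ref{lemma:layer}. Let $t$ be the monodromy. Since every crossing has $\omega(g_x)=-1$, the curves $\tilde c$ and $t\tilde c$ are in minimal position and meet in exactly $m$ points.

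These two curves are homologically independent. Indeed, both project to $[K]\neq0$, so the only possible relation is $[\tilde c]=[t\tilde c]$. But after retracting to the cover of a spine of $F$, the curve $\tilde c$ becomes a non-zero cycle supported on a bounded number of the $n$ sheets, and such a cycle is not $t$-invariant. Because the number of sheets is bounded, both curves also miss a once-punctured torus $T\subset\Sigma$.

In $Y_\alpha$, compress $\Sigma$ along $\tilde c$ to get a connected surface $R$. It is dual to $n\sigma+\omega$ and has $|\chi(R)|=ne-2$. Cutting $Y_\alpha$ along $R$ gives $\Sigma\times I$ with one $2$-handle attached on each side, along $\tilde c$ and $t\tilde c$. By (F3), $\dim HF^+(Y_\alpha|R)$ is computed by the sutured Heegaard diagram $(\Sigma-\operatorname{int}T,\ \tilde c,\ t\tilde c)$. This diagram is admissible because the curves are independent. Its differential vanishes because curves in minimal position bound no immersed bigon. So the equality in (\ref{eq:face}) gives
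$$m=\dim HF^+(Y_\alpha|R)=\sum_{\omega(h)=-1}r(\alpha,h)\leq r(K,\alpha)=k.$$

Hence $m=k$, and $F$ is a regular neighborhood of the diagram. Since $\alpha$ is the blackboard slope and $r(K,\alpha)=m$, Lemma \ref{lemma:ribbon} shows that the diagram is one-bridge.
\end{proof}

\section{An application: knots of winding number zero in surface bundles}

Scharlemann and Thompson apply their theorem to reducing surgeries in surface bundles. Theorem \ref{thm:main} gives information about every surgery on a knot of winding number zero. The statement about norms in the first alternative below is already a consequence of \cite[Corollary 2.4]{Ga2}.

\begin{cor}
Let $M$ be a closed oriented surface bundle with connected fiber $F$ of genus $g\geq2$ and fibration class $\sigma$. Let $K\subset M$ be a knot with $\sigma(K)=0$ that does not lie in a ball. Then one of the following holds for every $\alpha\neq\mu$, where $\Delta=\Delta(\alpha,\mu)$.
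\begin{enumerate}
\item $K$ cannot be isotoped off a fiber. The norm $\|\sigma\|_\alpha$ of $\sigma$ in $M_\alpha$ exceeds $2g-2$, and $HF^+(M_\alpha)$ has total dimension at least $\Delta$ in the structures with $\langle c_1(\s),\sigma\rangle=\|\sigma\|_\alpha$.
\item $K$ can be isotoped into $M-\eta(F)=F\times I$, where its support is all of $F$, and $\dim HF^+(M_\alpha|F)\geq(2g-1)\Delta$.
\item $K$ can be isotoped into $F'\times I$ for a proper $\pi_1$-injective subsurface $F'\subset F$ with $\Delta\,|\chi(F')|\leq\dim HF^+(M_\alpha|F)$. If this is an equality, then $K$ has a one-bridge diagram on a fiber with $|\chi(F')|$ crossings and blackboard slope $\alpha$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $X=M-\eta(K)$. Suppose first that $\|\sigma\|_X>2g-2$, so that $K$ cannot be isotoped off a fiber. Consider the $\mathrm{Spin}^c$ structures on $X$ with $\langle c_1(\s),\sigma\rangle=\|\sigma\|_X$. By (F2), none of them extends to a basic structure on $M$. By (F2) and (F4), one of them extends to a basic structure on some other filling. Proposition \ref{prop:curves} and (F2) now give (1).

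Otherwise a norm minimizing surface for $\sigma$ in $X$ contains a fiber of $M$, so we may take $K\subset F\times I$. By (F3), $\dim HF^+(M_\alpha|F)=r(K,\alpha)$. If $F_K=F$, then $\dim H\geq2g-1$ and (\ref{eq:ineq}) gives (2). If not, Theorem \ref{thm:main} gives (3) with $F'=F_K$.
\end{proof}

\end{document}
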